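# The distality rank of an NIP theory is 1, 2 or ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an NIP theory of finite distality rank is 2-distal. This answers a question of Walker, previously settled only for stable theories. The collapse holds for each indiscernible sequence separately. We also show that the distality rank of an NIP theory is attained on a sequence of single elements and is unchanged by adding imaginaries. Finally, we show that Walker's theorems on base change, type determinacy and order type all fail without NIP.

## 1. Introduction

Take an indiscernible sequence $I$ and choose a new tuple for each of $m+1$ distinct Dedekind cuts of $I$. Following Walker [W], a complete EM-type $\Gamma$ is *$m$-distal* if the following holds for every such configuration with $I$ of type $\Gamma$: if any $m$ of the new tuples can be inserted keeping the sequence indiscernible, then all $m+1$ can. This implies $(m+1)$-distality.

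The *distality rank* $\mathrm{DR}(\Gamma)$ is the least such $m\ge1$, or $\omega$ if there is none. The rank $\mathrm{DR}(T)$ of a complete theory is the supremum over all $\Gamma$, in all tuple lengths. Rank 1 is Simon's distality [S1]. For a $D$-indiscernible sequence $I$, we write $\mathrm{DR}(I/D)$ for the rank of its EM-type in the theory $T_D$ with $D$ named.

### Previous results

The following are proved in [W].

- **(W1)** In an $m$-distal theory, every product of more than $m$ pairwise commuting global invariant types is *$m$-determined*, that is, implied by its subproducts with $m$ factors. For NIP theories the converse holds, and products with $m+1$ factors suffice.
- **(W2)** If $T$ is NIP, then $\mathrm{DR}(T_D)=\mathrm{DR}(T)$. Moreover, whether a sequence with $m+1$ given cuts has the insertion property above depends only on its EM-type, not on its order type.
- **(W3)** (Chernikov) An $m$-distal theory is $m$-dependent. In particular, a distal theory is NIP.
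- **(W4)** A stable theory is $(k+1)$-distal if and only if it is $k$-trivial in the sense of Goode [G]. A superstable theory has rank $2$ or $\omega$.

Walker asked whether an NIP theory can have rank strictly between $2$ and $\omega$ [W, Question 5.2]. In his final section he also asked whether (W2) and the converse in (W1) hold without NIP.

The best previous result on the first question is due to Tong [T]. He proved that $k$-triviality implies triviality in simple theories, so every *stable* theory has rank $2$ or $\omega$. He left the unstable NIP case open. For Walker's other invariant, strong distality rank, Chernikov and Westhead [CW] showed that there is no collapse, even among superstable theories.

### New results

**Theorem A.** *Let $T$ be NIP and let $I$ be an infinite indiscernible sequence.*

1. *$\mathrm{DR}(I)\in\{1,2,\omega\}$. Hence $\mathrm{DR}(T)\in\{1,2,\omega\}$.*
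2. *If $I$ is indiscernible over $D$, then $\mathrm{DR}(I/D)=\mathrm{DR}(I)$.*

All three values occur: take dense linear orders, infinite sets and algebraically closed fields. Combining part 1 with (W1) sharpens Walker's determinacy theorem.

**Corollary.** *For NIP $T$, the following are equivalent.*

1. *$T$ is $m$-distal for some $m$.*
2. *$T$ is $2$-distal.*
3. *For some $m$, every product of $m+1$ pairwise commuting global invariant types is $m$-determined.*
4. *Every product of three or more pairwise commuting global invariant types is $2$-determined.*

For example, these conditions hold in every NIP theory with quantifier elimination in a relational language of bounded arity, since such a theory satisfies the first.

**Theorem B.** *If $T$ is NIP, then*
$$\mathrm{DR}(T^{\mathrm{eq}})=\mathrm{DR}(T)=\max\{\mathrm{DR}(I): I\text{ an indiscernible sequence of single real elements}\}.$$

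The rank 1 case is known; see [S1, §2.4] and [ACGZ]. Walker proved the first equality for stable theories, and showed that the second can fail without NIP.

**Theorem C.**

1. *There is a $2$-dependent theory of distality rank $4$.*
2. *There is an $\omega$-categorical $2$-dependent theory $T$, and an element $p_0$, with $\mathrm{DR}(T)=\omega$ and $\mathrm{DR}(T_{p_0})=2$. In $T$, every product of three or more pairwise commuting global invariant types is $2$-determined.*
3. *For each $m\ge2$ there is an EM-type that is not $m$-distal, although all its densely ordered realizations have the insertion property for $m+1$ cuts.*

Part 1 shows that NIP cannot be weakened to 2-dependence in Theorem A(1). Parts 2 and 3 answer Walker's questions about (W1) and (W2) in the negative.

### Method

As in Tong's proof, we copy a minimal dependent configuration many times over one of its members. Tong controls the copies using symmetry and transitivity of forking, which are not available here.

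We first make each copy suitably generic over the earlier ones, using a version of the base change lemmas of Simon and Walker. Shrinking of indiscernibles, together with the argument of Kuratowski's free set theorem, then selects finitely many copies that are suitably generic over one another.

## 2. Frames and circuits

In Sections 2–4, $T$ is NIP. We work in a sufficiently large monster model. Parameter sets are small, and tuples may be infinite.

A *frame over $B$* is a finite list $J=(J_1,\dots,J_n)$ of infinite sequences that are mutually indiscernible over $B$. Terms are always considered together with their indices. The *shape* of a finite list of terms records which sequence each term belongs to, and the order relations among the indices within each sequence. Thus $J$ is a frame over $B$ exactly when lists of the same shape have the same type over $B$.

Two frames are *similar over $B$* if each shape has the same type over $B$ in both. A frame is *dense* if its index orders are dense without endpoints. By compactness, a frame over $B$ extends to a frame over $B$ on any larger index orders.

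A *cut* is a cut of one of the sequences such that both sides are nonempty, the left side has no last term and the right side has no first term. A *neighbourhood* of a cut is a convex set of terms meeting both sides. In dense frames we take neighbourhoods without endpoints.

Let $C$ be a set of cuts of a frame $J$ over $B$.

- A *filling* of $C$ is a family $e=(e_\gamma)_{\gamma\in C}$ of tuples, called its *points*. Its *size* is $|C|$.
- The *faces* of $e$ are the restrictions $e|F$ with $F\subsetneq C$.
- $e$ *inserts over $B$* if placing each $e_\gamma$ at $\gamma$ gives a frame $J\cup e$ over $B$.
- $e$ is a *circuit over $B$* if it is finite and does not insert over $B$, but all its faces do.

When the base is omitted, it is $\varnothing$.

We often use the following observation. If $U_1,\dots,U_k$ are disjoint infinite convex parts of a frame over $B$, and $P$ is a set of terms outside them, then $(U_1,\dots,U_k)$ is a frame over $BP$.

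We use NIP through two standard facts.

**Fact 2.1.** *Let $\varphi$ be a formula with arbitrary parameters.*

(a) *There is a finite bound on the number of alternations of $\varphi$ along an indiscernible sequence.*

(b) *(Shrinking of indiscernibles.) The sequences of a frame can be partitioned into finitely many convex pieces so that the truth value of $\varphi$ on a list of terms depends only on its shape and on the pieces containing its terms.*

For one sequence, (b) is [S2, Theorem 3.33]. For a frame with index orders $I_1,\dots,I_n$, extend every sequence to the index order $I_1+\dots+I_n$, and apply that case to the resulting indiscernible sequence of $n$-tuples.

For a finite set $C$ of cuts, let $\lim_C$ be the set of formulas, with arbitrary parameters, that hold of $(b_\gamma)_{\gamma\in C}$ whenever each $b_\gamma\in J$ is sufficiently close to $\gamma$ on the left. By Fact 2.1(b), this is a complete type. A filling of $C$ is *generic over $E$* if it realizes the restriction of $\lim_C$ to $E\cup J$.

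**Lemma 2.2.** *Let $e$ and $f$ fill disjoint sets of cuts, with $e$ finite. If $f$ inserts over $B$ and $e$ is generic over $Bf$, then $e\cup f$ inserts over $B$.*

*Proof.* Evaluate a formula over $B$ on a list from $J\cup f\cup e$. By genericity, we can replace the points of $e$ by terms of $J$ just left of their cuts, changing neither the truth value nor the shape. The new list lies in the frame $J\cup f$. ∎

Call an infinite cardinal $\lambda$ *large for $E$* if it is at least $|T|$, $|E|$ and the lengths of the terms of the frame. It need not bound the size of the frame.

**Lemma 2.3.** *Let the $e_\alpha$ fill pairwise disjoint finite sets of cuts of $J$, and suppose that their union inserts. If $\lambda$ is large for $E$, then all but at most $\lambda$ of the $e_\alpha$ are generic over $E$.*

*Proof.* Apply Fact 2.1(b) to the frame $J\cup\bigcup_\alpha e_\alpha$ and to each of the at most $\lambda$ formulas over $E$. For each formula, all but finitely many cuts of $J$ have a neighbourhood inside one piece. Discard the at most $\lambda$ fillings that use an exceptional cut for some formula.

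Let $e_\alpha$ be a remaining filling, $\varphi$ a formula over $E$, and $\bar b$ a list from $J$. By convexity, each point of $e_\alpha$ lies in the same $\varphi$-piece as the terms of $J$ near its cut. Replacing the points by sufficiently near terms therefore preserves the truth value of $\varphi(e_\alpha,\bar b)$. ∎

The next lemma is a variant of [S1, Lemma 2.8] and of Walker's Base Change Lemma. Its proof is their alternation argument.

**Lemma 2.4.** *Let $J$ be a frame over $B$, and let $e$ fill a possibly infinite set $C$ of cuts. Let $\mathcal F$ be a family of finite subsets of $C$ such that $e|F$ inserts over $B$ for each $F\in\mathcal F$. Then for every $E$ there is $e'\equiv_{BJ}e$ such that $e'|F$ is generic over $E$ for every $F\in\mathcal F$.*

*Proof.* Suppose not. By compactness, there are a finite $C_0\subseteq C$, a finite set $P$ of terms, a formula $\theta\in\mathrm{tp}((e|C_0)/BP)$, subsets $F_1,\dots,F_s\in\mathcal F$ of $C_0$, and formulas $\psi_i\in\lim_{F_i}$, such that
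$$\theta\vdash\neg\psi_1\vee\dots\vee\neg\psi_s .$$
Choose disjoint neighbourhoods $U_\gamma$, for $\gamma\in C_0$, that miss $P$. Take them so small that each $\psi_i$ holds on the product of the relevant left halves. Then $U=(U_\gamma)_{\gamma\in C_0}$ is a frame over $BP$, into which each $e|F_i$ inserts over $BP$.

Suppose $K$ is similar to $U$ over $BP$, and mark a position for a new term in each $K_\gamma$. Every finite part of $K$ maps into $U$ preserving shape, with the terms before each mark going left of $\gamma$ and those after it going right. These maps are elementary over $BP$. So compactness gives:

$(*)$ There is $f\models\theta$ such that, for each $i$, adding $f|F_i$ at the marks leaves a frame over $BP$.

Choose $u^0_\gamma<u^1_\gamma<\cdots$ in the left half of $U_\gamma$, and start with $K_\gamma=(u^n_\gamma)_{n<\omega}$. At step $n$, apply $(*)$ with marks immediately after the terms $u^n_\gamma$, obtaining $f^n$. Choose $i(n)$ with $\neg\psi_{i(n)}(f^n)$, and add $f^n|F_{i(n)}$ to $K$.

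Some $i$ is chosen at infinitely many steps $n_0<n_1<\cdots$. The sequence
$$u^{n_0}|F_i,\quad f^{n_0}|F_i,\quad u^{n_1}|F_i,\quad f^{n_1}|F_i,\quad\dots$$
is indiscernible, and $\psi_i$ alternates along it. This contradicts Fact 2.1(a). ∎

**Lemma 2.5.** *For a complete EM-type $\Gamma$ over $B$, the following are equivalent.*

1. *$\mathrm{DR}(\Gamma)>m$.*
2. *Some dense sequence of type $\Gamma$ has a circuit over $B$ of size $m+1$.*
3. *Some dense sequence of type $\Gamma$ has a circuit over $B$ of size greater than $m$.*

*Proof.* By definition, (1) says that some sequence $I$ of type $\Gamma$ has a circuit $e$ of size $m+1$. Extend $I$ to a dense sequence $I'$ by replacing each index with a copy of $\mathbb Q$. Each cut of $I$ gives a cut of $I'$ in whose left side the old left side is cofinal. So the limit types are unchanged.

Lemma 2.4 gives $e'\equiv_{BI}e$ with faces generic over $BI'$. By Lemma 2.2, $e'$ is a circuit in $I'$. Thus (1) implies (2), and (2) clearly implies (3).

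Given (3), add all but $m+1$ points of the circuit to the sequence. The remaining points form a circuit, which gives (1). ∎

**Lemma 2.6.** *Let $e$ be a circuit over $B$ in a dense frame $J$. Suppose $X$ contains some but not all points of $e$, and has one of these forms:*

(a) *$J$ is one sequence, and $X$ consists of the first point of $e$ and all terms before it;*

(b) *$X$ consists of one sequence of $J$ and the points of $e$ placed in it.*

*Then $J\setminus X$ is a dense frame over $BX$. In it, $e\setminus X$ is a circuit over $BX$ that inserts over $B$.*

*Proof.* In both cases, the shape of a list is determined by the shapes of its parts inside and outside $X$. Since $e\cap X$ is a face, $J\cup(e\cap X)$ is a frame over $B$. So $J\setminus X$ is a frame over $BX$.

A filling $f\subseteq e\setminus X$ inserts into $J\setminus X$ over $BX$ if and only if $f\cup(e\cap X)$ inserts into $J$ over $B$. The backward direction is immediate. For the forward direction, replace the part of a list outside $X$ by a list of the same shape from $J\setminus X$. This does not change its type over $BX$.

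Hence $e\setminus X$ is a circuit over $BX$. It inserts over $B$ because it is a face of $e$. ∎

## 3. Multiplying a circuit

Fix $B\subseteq D$ and a dense frame $J$ over $D$. Let $e$ be a circuit over $D$, at cuts $\gamma_1,\dots,\gamma_k$, that inserts over $B$.

Some list from $J\cup e$ has a different type over $D$ from the lists of the same shape in $J$. So there are a finite set $P$ of terms, a formula $\varphi$ over $DP$, and disjoint neighbourhoods $U_t$ of $\gamma_t$ missing $P$, such that
$$\varphi(e)\text{ holds, and }\varphi\text{ fails everywhere on }U_1\times\dots\times U_k .$$
We call $(\varphi,P,\bar U)$ a *witness* for $e$.

Let $\Lambda$ be a linear order. Extend $J$ to a dense frame $J[\Lambda]$ over $D$ by placing at each $\gamma_t$ new terms indexed by $\Lambda\times\mathbb Q$, ordered lexicographically. The formula $\varphi$ fails on every $k$-tuple whose $t$-th entry is a new term at $\gamma_t$. For $\alpha\in\Lambda$, let $C_\alpha$ consist of the $k$ cuts at position $(\alpha,\sqrt2)$. We index fillings of $C_\alpha$ by $\{1,\dots,k\}$.

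**Lemma 3.1.** *For every $\alpha\in\Lambda$ and every $E$, there is a filling of $C_\alpha$ in $J[\Lambda]$ that satisfies $\varphi$, inserts over $B$, and has all its faces generic over $DE$.*

*Proof.* The cuts in $C_\alpha$ have the same positions relative to $P$ and to each other as $\gamma_1,\dots,\gamma_k$. Since $J$ is dense, any finite part of $J[\Lambda]$ containing $P$ has a shape-preserving map into $J$ that fixes $P$ and takes the two sides of the $t$-th cut of $C_\alpha$ to the corresponding sides of $\gamma_t$. These maps are elementary over $D$.

By compactness, some filling of $C_\alpha$ satisfies $\varphi$, inserts over $B$, and has all faces inserting over $D$. Apply Lemma 2.4 over $D$ to its faces. ∎

**Proposition 3.2.** *Let $B\subseteq D$, and let $J=(J_1,\dots,J_n)$ be a dense frame over $D$. Suppose that a circuit over $D$, with $k_j$ points in $J_j$, inserts over $B$. Then for some $r\ge2$, some dense frame $J'$ similar to $J$ over $D$ has a circuit over $B$ with exactly $rk_j$ points in $J'_j$ for each $j$.*

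*Proof.* Use the notation above. Let $N$ exceed the alternation bound of $\varphi$. Let $\lambda_0$ be large for $D$, put $\lambda_{i+1}=\lambda_i^+$, and let $J'=J[\lambda_N]$.

*Step 1: many copies.* By Lemma 3.1, recursively choose fillings $e_\alpha$ of $C_\alpha$, for $\alpha<\lambda_N$, such that:

- $\varphi(e_\alpha)$ holds;
- $e_\alpha$ inserts over $B$;
- every face of $e_\alpha$ is generic over $D\cup\{e_\beta:\beta<\alpha\}$.

By Lemma 2.2 and induction, $\bigcup_\alpha e_\alpha|F$ inserts for each $F\subsetneq\{1,\dots,k\}$.

*Step 2: selecting $N$ copies.* Choose $\alpha_N,\alpha_{N-1},\dots,\alpha_1$, in that order, with $\lambda_{i-1}\le\alpha_i<\lambda_i$, so that every face of $e_{\alpha_i}$ is generic over
$$E_i=B\cup\{e_\beta:\beta<\lambda_{i-1}\}\cup\{e_{\alpha_j}:j>i\}.$$
This is possible because $\lambda_{i-1}$ is large for $E_i$. Lemma 2.3, applied once for each $F$, excludes at most $\lambda_{i-1}$ of the $\lambda_i$ candidates.

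Put $f^i=e_{\alpha_i}$. For $j<i$ we have $\alpha_j<\lambda_{i-1}$. Therefore
$$\text{every face of } f^i \text{ is generic over } B\cup\{f^j:j\ne i\}.\tag{1}$$

*Step 3: the union $f=f^1\cup\dots\cup f^N$ does not insert over $B$.* Let $b^i$ be the $k$-tuple of new terms with index $(\alpha_i,2)$. If $f$ inserted, then
$$f^1,\ b^1,\ f^2,\ b^2,\ \dots,\ f^N,\ b^N$$
would begin an indiscernible sequence, continued by the tuples with indices $(\alpha_N,3),(\alpha_N,4),\dots$. The formula $\varphi$ alternates $2N-1$ times along it, contrary to the choice of $N$.

*Step 4: a minimal failure consists of whole copies.* Let $z\subseteq f$ be minimal among the subfillings that do not insert over $B$. Then $z$ is a circuit over $B$.

Suppose $z\cap f^i$ is a nonempty face of $f^i$. By minimality, $z\setminus f^i$ inserts over $B$. By (1) and Lemma 2.2, so does $z$, a contradiction.

So $z$ is the union of $r$ of the $f^i$. The empty filling and each single $f^i$ insert over $B$, so $r\ge2$. ∎

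**Proof of Theorem A.** (1) Suppose $\mathrm{DR}(I)>2$. By Lemma 2.5, a dense sequence with the EM-type of $I$ has a circuit of some size $n\ge3$.

By Lemma 2.6(a), a final segment of this sequence has a circuit of size $n-1$ over some set $D$, and this circuit inserts over $\varnothing$. By Proposition 3.2, a dense sequence with the EM-type of $I$ has a circuit over $\varnothing$ of size at least
$$2(n-1)>n .$$
Repeating the argument gives arbitrarily large circuits. Hence $\mathrm{DR}(I)=\omega$ by Lemma 2.5.

(2) Take a circuit over $\varnothing$ in a dense sequence $J$ with the EM-type of $I$. After applying an automorphism, $J$ is similar to $I$ over $D$. Lemmas 2.4 and 2.2 give a conjugate of the circuit over $J$ whose faces insert over $D$. This is a circuit over $D$ of the same size. So $\mathrm{DR}(I/D)\ge\mathrm{DR}(I)$.

Conversely, take a circuit over $D$ in a dense sequence similar to $I$ over $D$. If it does not insert over $\varnothing$, it is a circuit over $\varnothing$. If it does, Proposition 3.2 gives a larger circuit over $\varnothing$. So $\mathrm{DR}(I)\ge\mathrm{DR}(I/D)$. ∎

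## 4. Single elements and imaginaries

Lemma 2.6 turns a point of a circuit into a parameter. The next proposition does the reverse.

**Proposition 4.1.** *Let $d$ be a finite tuple and $J=(J_1,\dots,J_k)$ a dense frame over $Bd$. Let $e$ be a circuit over $Bd$, with one point in each $J_t$, that inserts over $B$. Suppose $\varphi(\bar x,y)$ is over $B$, that $\varphi(e,d)$ holds, and that $\varphi(\bar x,d)$ fails everywhere on $J_1\times\dots\times J_k$.*

*Then some dense frame $(K_1,\dots,K_k,L)$ over $B$ has a circuit over $B$ with one point in each sequence, where the terms of $L$ have the sort of $d$.*

*Proof.* Let $\lambda$ be large for $B$. Put $\mu=\mu_0=\lambda^+$, $\mu_{i+1}=\mu_i^+$ and $\nu=\sup_i\mu_i$. Order $\mu\times\nu$ lexicographically. Form $J'=J[\mu\times\nu]$ as in Section 3, with $D=Bd$ and $P=\varnothing$.

*Step 1: a grid of copies.* By recursion on $l<\nu$, we choose $d_l\equiv_{BJ'}d$ and fillings $e_{\alpha,l}$ of $C_{(\alpha,l)}$, for $\alpha<\mu$, such that:

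(a) $\varphi(e_{\alpha,l},d_l)$ holds;

(b) $\bigcup_{\alpha<\mu}e_{\alpha,l}|F$ inserts, for each $F\subsetneq\{1,\dots,k\}$;

(c) each $e_{\alpha,l}$ is generic over $\{e_{\beta,j}:\beta<\mu,\ j<l\}$.

To construct row $l$, first argue as in Step 1 of Proposition 3.2. This gives fillings that each insert over $B$ and satisfy (a) and (b) with $d$ in place of $d_l$. Then apply Lemma 2.4 over $B$ to their union, with $\mathcal F=\{C_{(\alpha,l)}:\alpha<\mu\}$. We obtain an automorphism fixing $BJ'$ that moves the row to one satisfying (c). Let $d_l$ be the image of $d$.

By (c) and Lemma 2.2, each column $\bigcup_{l<\nu}e_{\alpha,l}$ inserts. Also, $\varphi(\bar x,d_l)$ fails everywhere on $J'_1\times\dots\times J'_k$.

*Step 2: selecting rows, then a column.* Fix $n<\omega$. Choose $l_n,\dots,l_1$, in that order, with $\mu_{i-1}\le l_i<\mu_i$, so that for every $\alpha<\mu$ the filling $e_{\alpha,l_i}$ is generic over
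$$B\cup\{d_j:j<\mu_{i-1}\}\cup\{d_{l_j}:j>i\}.$$
Lemma 2.3, applied to each column, excludes at most $\mu\cdot\mu_{i-1}=\mu_{i-1}$ values of $l_i$. Put $c_i=d_{l_i}$ and $\bar c=(c_1,\dots,c_n)$.

Next choose $\alpha<\mu$ with the following two properties.

- Every face of every $e_{\alpha,l_i}$ is generic over $B\bar c$. By (b) and Lemma 2.3, this excludes at most $\lambda$ values.
- The terms with indices in $\{\alpha\}\times\nu\times\mathbb Q$ form a frame $H=(H_1,\dots,H_k)$ over $B\bar c$. By Fact 2.1(b), each formula over $B\bar c$ excludes only finitely many values.

Put $f^i=e_{\alpha,l_i}$. By Lemma 2.2, $f^i$ inserts into $H$ over $B\cup\{c_j:j\ne i\}$, and its faces insert into $H$ over $B\bar c$.

*Step 3: compactness.* Consider the following conditions on variables $x_{t,q}$ and $y_q$, for $1\le t\le k$ and $q\in\mathbb Q$.

(i) If any one $x_{t,0}$ is deleted, the $k$ sequences of $x$'s form a frame over $B$ and all the $y_q$.

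(ii) The $k$ full sequences of $x$'s form a frame over $B\cup\{y_q:q\ne0\}$.

(iii) The sequence $(y_q)_{q\in\mathbb Q}$ is indiscernible over $B\cup\{x_{t,q}:t\le k,\ q\ne0\}$.

(iv) $\varphi(x_{1,0},\dots,x_{k,0},y_0)\wedge\neg\varphi(x_{1,1},\dots,x_{k,1},y_0)$.

A finite fragment uses indices from a finite set $S\subseteq\mathbb Q$, which we may assume contains $0$ and $1$. Apply Step 2 with $n$ sufficiently large in terms of this fragment. Choose a list $\bar b$ consisting of $|S|-1$ increasing terms from each $H_t$. By Ramsey's theorem, some subsequence of $\bar c$ of length $|S|$ satisfies the finitely many instances of (iii), with $\bar b$ in place of the $x$'s.

Interpret the $y_q$, for $q\in S$, by this subsequence, and say that $y_0$ is $c_i$. Interpret the $x_{t,0}$ by $f^i$. Interpret the other $x_{t,q}$ by increasing terms of $H_t$ on the appropriate sides of the cut of $f^i$. These terms have the same type over $B\bar c$ as $\bar b$, so the instances of (iii) still hold. Conditions (i), (ii) and (iv) hold by Steps 1 and 2.

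So all the conditions can be realized. Put $K_t=(x_{t,q})_{q\ne0}$ and $L=(y_q)_{q\ne0}$. By (i) and (iii), deleting any one $x_{t,0}$ from the $k+1$ full sequences leaves a frame over $B$. By (ii) and (iii), so does deleting $y_0$. By (iv), the full sequences do not form a frame over $B$. Thus $(x_{1,0},\dots,x_{k,0},y_0)$ is the required circuit. ∎

**Proof of Theorem B.** Let $\rho$ be the maximum in the statement, which exists by Theorem A. Clearly $\rho\le\mathrm{DR}(T)\le\mathrm{DR}(T^{\mathrm{eq}})$. Since $T^{\mathrm{eq}}$ is NIP, all three numbers lie in $\{1,2,\omega\}$. It therefore suffices to show, for $k\in\{1,2\}$, that $\mathrm{DR}(T^{\mathrm{eq}})>k$ implies $\rho>k$. We work in $T^{\mathrm{eq}}$.

Lemmas 2.5 and 2.6(a) give a circuit $e$ of size $k$ over some set $D$ that inserts over $\varnothing$. Take a witness $(\varphi,P,\bar U)$, and let $d'$ be the finite tuple of parameters of $\varphi$ from $D$. In the dense frame $U=(U_1,\dots,U_k)$, the filling $e$ is a circuit over $Pd'$ that inserts over $P$.

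Choose real elements $d_1,\dots,d_s$ with $d'\in\mathrm{dcl}(d_1,\dots,d_s)$. By Ramsey's theorem and compactness, there is a frame over $Pd_1\dots d_s$ that has the index orders of $U$ and is similar to $U$ over $Pd'$. It is conjugate to $U$ over $Pd'$. So, after moving the $d_i$ by an automorphism fixing $Pd'$, we may assume that $U$ itself is a frame over $Pd_1\dots d_s$.

By Lemmas 2.4 and 2.2, we may replace $e$ by a conjugate over $Pd'U$ whose faces insert over $Pd_1\dots d_s$. Now $e$ inserts over $P$ but not over $Pd_1\dots d_s$. Let $j$ be least such that it does not insert over $Pd_1\dots d_j$, and put $B=Pd_1\dots d_{j-1}$. Then $e$ is a circuit over $Bd_j$ that inserts over $B$.

Take a witness for this circuit, add its finitely many terms to $B$, and pass to its neighbourhoods. Proposition 4.1 now applies with $d=d_j$. It gives a circuit in a frame $(K_1,\dots,K_k,L)$, where $L$ is a sequence of single real elements.

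If $k=1$, apply Lemma 2.6(b) to $K_1$, and then Proposition 3.2. We get a circuit over $B$ of size at least $2$ in a sequence similar to $L$.

If $k=2$, the same two steps give a circuit over $B$ in a frame $(K_2',L')$ similar to $(K_2,L)$, with $r\ge2$ points in each sequence. Apply Lemma 2.6(b) to $K_2'$, and then Proposition 3.2 again. We get a circuit over $B$ of size at least $4$ in a sequence similar to $L$.

In both cases $\mathrm{DR}(L)=\mathrm{DR}(L/B)>k$, by Theorem A(2) and Lemma 2.5. ∎

## 5. Counterexamples without NIP

Each theory below is that of the Fraïssé limit of a uniformly locally finite class in a finite language. So it is $\omega$-categorical and has quantifier elimination.

### Proof of Theorem C(1)

Take the limit of all finite two-sorted structures with a function $f:X^2\to Y$. Atomic formulas have at most four variables, so the theory is 4-distal.

Choose distinct $a_q\in X$, for $q\in\mathbb Q$, such that the values $f(a_q,a_r)$ are all distinct, except that $f(a_1,a_2)=f(a_3,a_4)$. Then $a_1,\dots,a_4$ form a circuit in the rest of the sequence. So the rank is $4$.

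By [CPT], 2-dependence of formulas $\varphi(x;y,z)$ is preserved by Boolean combinations and by permuting the three blocks of variables. So it suffices to check an equation between two terms. Each term omits a block. If both omit the same block, the equation is trivially 2-dependent. Otherwise we may write it as $s(x,y)=t(x,z)$. For fixed $x$, this cannot hold at exactly three corners of a $2\times2$ box of pairs $(y,z)$, so it is 2-dependent. ∎

### Proof of Theorem C(2)

An ordered basis of a finite $\mathbb F_2$-vector space defines a *height*: $h(v)$ is the last basis vector occurring in $v$, and $h(0)=-\infty$. Call the preorder $h(u)\le h(v)$ a *flag*. It satisfies
$$h(u+v)\le\max(h(u),h(v)),\qquad h(u)=h(v)\ne-\infty\ \Rightarrow\ h(u+v)<h(u).\tag{2}$$
A flag restricts to a flag on each subspace. Choosing one nonzero vector of each height gives an ordered basis that defines it.

Consider finite two-sorted structures $(V,P)$, where $V$ is an $\mathbb F_2$-vector space and a ternary relation $u\preceq_p v$ gives a flag on $V$ for each $p\in P$.

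This class has amalgamation. Given $A\subseteq B,C$, use the vector space $V_B\oplus_{V_A}V_C$. For $p\in P_A$, choose defining ordered bases of $V_B$ and $V_C$ that extend a common defining basis of $V_A$, and merge their orders. For any other $p$, extend a defining ordered basis arbitrarily. Joint embedding is amalgamation over $(\{0\},\varnothing)$. Let $T$ be the theory of the limit.

The type of a tuple of vectors over $\varnothing$ is determined by its linear relations. For $n\ge3$, choose vectors $(a_q)_{q\in\mathbb Q}$ whose only nontrivial relation is $a_1+\dots+a_n=0$. This gives a circuit of size $n$. Hence $\mathrm{DR}(T)=\omega$.

The next lemma says that a single flag behaves distally. To my knowledge, the use of such valuations to obtain distal expansions of vector spaces goes back to Hrushovski. We give a direct proof.

**Lemma 5.1.** *Fix $p\in P$ and work with quantifier-free formulas of $(V,0,+,\preceq_p)$. Let $(w_s)$ be an indiscernible sequence of tuples, and let $*$ be an index with infinitely many indices on each side. If $(w_s)_{s\ne *}$ is indiscernible over $c$, then $w_*$ has the same type over $c$ as the other terms.*

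*Proof.* Write $h$ for the height of $\preceq_p$. Fix indices $i<*<j$, neither of them an endpoint. A term in $w_s$ and $c$ has the form $u_s+a$, where $u_s$ is a fixed linear combination of coordinates of $w_s$, and $a$ is in the span of $c$.

We claim that, as a function of $s\in\{i,*,j\}$, the height $h(u_s+a)$ is either

- constant, or
- monotone and equal to $h(u_s+u_l)$, for a fixed index $l\notin[i,j]$.

This is clear if $(u_s)$ is constant. Otherwise put $h_{rs}=h(u_r+u_s)$. For $r<s<t$, property (2) shows that two of $h_{rs},h_{st},h_{rt}$ are equal and the third is smaller. By indiscernibility, the smaller one is in the same position for all triples. It cannot be $h_{rt}$: four increasing indices, written $1,2,3,4$, would give $h_{13}=h_{34}=h_{23}>h_{13}$.

Reversing the order if necessary, we therefore have $h_{rs}=\delta_r$ for all $r<s$, with $\delta_r$ strictly decreasing. Choose $i'<i$ and $l>j$.

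If $h(u_l+a)<\delta_j$, then $h(u_s+a)=\delta_s=h(u_s+u_l)$ for all $s\le j$. Otherwise $h(u_l+a)\ge h(u_j+u_l)$. Indiscernibility over $c$ then gives
$$h(u_l+a)\ge h(u_{i'}+u_l)=\delta_{i'}>\delta_i ,$$
so $h(u_s+a)=h(u_l+a)$ for $s\in\{i,*,j\}$. This proves the claim.

Every atomic formula is equivalent to a comparison of two such heights, and has the same truth value at $i$ and $j$. If at least one of the heights is constant, monotonicity gives that same value at $*$. If both are of the second kind, indiscernibility of the whole sequence does. ∎

Now name an element $p_0\in P$. Let $I$ be indiscernible over $p_0$, and let $e$ fill three cuts so that every pair of its points inserts over $p_0$. We show that an atomic formula, evaluated on a list from $I\cup e$, has the same value as on lists of that shape from $I$.

This is clear unless the formula involves all three points of $e$. In particular, it is clear for equations in the sort $P$. An equation $u=v$ between vectors is equivalent to $u+v\preceq_{p_0}0$. So we may assume that the formula is $u\preceq_p v$, where $p$ is $p_0$ or a coordinate of one member of the list.

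Choose a point $w$ of $e$ other than that member. Choose a neighbourhood $U$ of its cut so small that no other member of the list falls within it. Since pairs insert, $U$ with $w$ added is indiscernible over $p$. For the same reason, $U$ is indiscernible over $p_0$ and the other members of the list.

By Lemma 5.1, applied to the vector coordinates, we may replace $w$ by a term of $U$ without changing the truth value. The new list has the same shape and contains only two points of $e$, as required.

Thus $T_{p_0}$ is 2-distal. It is not distal, since otherwise $T$ would be NIP by (W3), contradicting (W2). By (W3), $T_{p_0}$ is 2-dependent, and hence so is $T$. Finally, $T$ and $T_{p_0}$ have the same global invariant types and the same products. So (W1), applied to $T_{p_0}$, gives the assertion about 2-determinacy. ∎

### Proof of Theorem C(3)

Fix $m\ge2$. Consider finite structures with an asymmetric binary relation $\to$ and an $(m+3)$-ary relation $R$, subject to the following condition:

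> If $R(b,b',a_0,\dots,a_m)$, then $b\to b'$, and there is no $x$ with $b\to x\to b'$ that is adjacent, in either direction, to every $a_i$.

This class is hereditary and has free amalgamation. Indeed, in a free amalgam an $R$-tuple lies in one factor. If a forbidden $x$ lay outside that factor, then adjacency would put the whole tuple in the other factor together with $x$, which is impossible.

In the Fraïssé limit, let $\Gamma$ be the EM-type of a sequence that is linearly ordered by $\to$ and has no $R$-tuples.

Suppose $I$ is a densely ordered realization of $\Gamma$, and $e$ fills $m+1$ cuts with all its faces inserting. Since pairs insert, $\to$ agrees with the order of $I\cup e$. By density, any $b<b'$ have an intermediate term outside any given finite set. So $I\cup e$ has no $R$-tuples, and $e$ inserts.

Now take an index order with $m+1$ Dedekind cuts and two consecutive terms $b<b'$. Add points $a_0,\dots,a_m$ at the cuts, let $\to$ be the resulting order, and let $(b,b',a_0,\dots,a_m)$ be the only $R$-tuple. This structure satisfies the condition, because nothing lies between $b$ and $b'$. So it embeds in the monster model. There $a_0,\dots,a_m$ form a circuit, and $\Gamma$ is not $m$-distal. ∎

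### A remaining question

Must an $n$-dependent theory of finite distality rank have rank at most $2n$? Theorem A is the case $n=1$. Theorem C(1) shows that no smaller bound is possible for $n=2$.
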